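# A short proof that connected biclaw-free graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokrovskiy and Yang proved that for every $t$ there is a $d$ such that every connected balanced bipartite graph with minimum degree at least $d$ and no induced double star $S_{t,t}$ is Hamiltonian. We give a short proof from first principles. It shows that $d=4t^2$ suffices, whereas the earlier argument needs $d$ exponential in $t$. This bound is optimal up to a factor $O(\log t)$.

## 1. Introduction

The *double star* $S_{a,b}$ consists of two adjacent *centres*, with $a$ leaves attached to one and $b$ to the other. The graph $S_{3,3}$ is the *biclaw*. A bipartite graph is *balanced* if its two sides have the same size.

Flandrin, Fouquet and Li [2] conjectured that there is a constant $d$ such that every connected balanced bipartite graph $G$ with no induced biclaw and minimum degree $\delta(G)\ge d$ is Hamiltonian. They proved Hamiltonicity under the stronger assumption $\delta(G)\ge |V(G)|/6+O(1)$. Bai and Li [1] proved the analogue of the conjecture for $S_{2,b}$. They also showed that, when $S_{t,t}$ is excluded and $t\ge2$, minimum degree $2t^2$ forces a 2-factor. Pokrovskiy and Yang [5] settled the conjecture, with any $S_{t,t}$ in place of the biclaw and $d$ depending on $t$. To our knowledge, theirs is the only previous proof.

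We prove their theorem in the following explicit form.

**Theorem 1.** *Let $t\ge1$. Every connected balanced bipartite graph with no induced $S_{t,t}$ and minimum degree at least $4t^2$ has a Hamilton cycle.*

In particular, the conjecture of Flandrin, Fouquet and Li holds with $d=36$.

**What is new.** The proof in [5] first shows that $G$ is almost complete bipartite. It uses the Kővári–Sós–Turán theorem to compare the neighbourhoods of vertices at distances 1, 3 and 5, bounds the diameter, and then estimates codegrees and maximum degrees. It next covers the vertices of low degree using Hall's theorem and links them into a path. Finally, it applies the Moon–Moser theorem to the remaining graph and splices the path into the resulting cycle. The value of $d$ implicit in this argument is exponential in $t$.

Our proof does not pass through density or a diameter bound, and it uses no outside theorem. The new idea is to iterate the map sending a set $S$ to the set of vertices with at least $t$ neighbours in $S$. Excluding $S_{t,t}$ says exactly that this map preserves the absence of edges between two sets on opposite sides. On the other hand, the iterates of any large set eventually fill a whole side. So any two large sets on opposite sides are joined by an edge, and standard rotations then give a Hamilton cycle.

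Section 2 contains the entire proof. Section 3, which is not needed for Theorem 1, shows that $4t^2$ cannot be replaced by $o(t^2/\log t)$. It also recovers the density theorem of [5] in a few lines.

**Credit.** The rotation argument is due to Pósa [6]. The two ways of closing a path are versions of the double flips of McDiarmid and Yolov [3]; see [4] for their bipartite form. Both arguments are given in full. Lemmas 2 and 3 take the place of two statements in [5]: opposite neighbourhoods are almost completely joined, and every neighbourhood contains few vertices of low degree. The elementary $t(t-1)$ count in Lemma 2 also appears in [1].

## 2. Proof of Theorem 1

Let $G$ satisfy the hypotheses, with sides $X$ and $Y$ of size $n$, and put
$$h=\frac{n}{3t}.$$
Degrees and neighbourhoods refer to $G$ unless stated otherwise. For a subset $S$ of one side, let $N(S)$ be the set of vertices with a neighbour in $S$, and let
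$$\Gamma(S)=\{v : v\text{ has at least }t\text{ neighbours in }S\}.$$

We use the forbidden subgraph only through the following fact about sets $A,B$ on opposite sides.

> $(\ast)$ *If no edge joins $A$ to $B$, then no edge joins $\Gamma(A)$ to $\Gamma(B)$.*

Indeed, suppose that $u\in\Gamma(A)$ and $v\in\Gamma(B)$ are adjacent. Since no edge joins $A$ to $B$, we have $u\notin B$ and $v\notin A$. Then $u$ and $v$, together with $t$ neighbours of $u$ in $A$ and $t$ neighbours of $v$ in $B$, induce $S_{t,t}$.

Call a subset $S$ of one side *thick* if some vertex has at least $t^2$ neighbours in $S$. Call it *large* if it is thick or $|S|\ge h$.

**Lemma 2.** *Any two large sets on opposite sides are joined by an edge.*

*Proof.* We show that if $S$ is large, then the iterate $\Gamma^j(S)$ is a whole side for all sufficiently large $j$. This suffices, since applying $(\ast)$ repeatedly to a counterexample would then show that no edge joins $X$ to $Y$.

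Suppose first that $S$ is thick, and let $v$ have at least $t^2$ neighbours in $S$. We claim that each neighbour $w$ of $v$ has at least $t^2$ neighbours in $\Gamma(S)$. If not, then by the degree condition $w$ has a set $T$ of $t$ neighbours outside $\Gamma(S)$. We have $|N(T)\cap S|\le t(t-1)$, so $v\in\Gamma(S\setminus N(T))$. Since $w\in\Gamma(T)$, the edge $vw$ contradicts $(\ast)$. This proves the claim.

By induction, the last vertex of any walk of length $j$ from $v$ has at least $t^2$ neighbours in $\Gamma^j(S)$, and so lies in $\Gamma^{j+1}(S)$. As $G$ is connected, these last vertices form a whole side for all sufficiently large $j$.

Now suppose that $S$ is not thick, so $|S|\ge h$. Counting the edges leaving $S$, and using $tn=3t^2h$, gives
$$4t^2|S|<t^2|\Gamma(S)|+tn\le t^2|\Gamma(S)|+3t^2|S|.$$
Thus $|\Gamma(S)|>|S|\ge h$. Sizes cannot increase forever, so some iterate of $S$ is thick, and the first case applies to it. ∎

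**Lemma 3.** *Every thick set contains a vertex of degree at least $2h$.*

*Proof.* Otherwise some vertex $v$ has a set $A$ of exactly $t^2$ neighbours, all of degree less than $2h$. In particular $h>t^2$. Choose $T\subseteq A$ with $|T|=t$, and let $B$ be the set of vertices on the side of $v$ that are not in $N(T)$. Then $|B|>n-2th=th$.

Since $v\in\Gamma(T)$, fact $(\ast)$ shows that no vertex of $A$ lies in $\Gamma(B)$. Hence
$$|B\setminus N(A)|>th-t^2(t-1)\ge h.$$
The sets $A$ and $B\setminus N(A)$ now contradict Lemma 2. ∎

*Proof of Theorem 1.* Suppose that $G$ is not Hamiltonian. Add edges between $X$ and $Y$ for as long as this is possible without creating a Hamilton cycle, and call the resulting graph $H$. Since $K_{n,n}$ is Hamiltonian, some edge between $X$ and $Y$ is still missing. Adding it would create a Hamilton cycle, so $H$ has a Hamilton path $P$.

**Step 1: $H$ has a Hamilton path whose ends both have degree at least $2h$.**

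Fix an end $x$ of $P$ as its first vertex. If $x\ldots uw\ldots r$ is a Hamilton path of $H$, and $ur$ is an edge of $H$ not on it, then replacing $uw$ by $ur$ gives a Hamilton path from $x$ to $w$. Call this a *rotation*. Let $\mathcal P$ be the family of paths obtained from $P$ by zero or more rotations, and let $R$ be the set of their last vertices. The set $R$ lies on the side opposite $x$.

A rotation replaces one edge from $u$ to $R$ by another. Therefore the set $U$ of vertices adjacent to $R$ *along the path* is the same for every path in $\mathcal P$. Clearly $|U|\le2|R|$. Moreover, every edge $ur$ of $G$ with $r\in R$ lies on some path in $\mathcal P$: take a path ending at $r$, and rotate if it does not already contain $ur$. Thus $N(R)\subseteq U$.

At least $4t^2|R|$ edges of $G$ therefore go from $R$ to a set of at most $2|R|$ vertices, so $R$ is thick. By Lemma 3, some path in $\mathcal P$ ends at a vertex $y$ of degree at least $2h$. Repeating the argument on that path, with $y$ as the fixed end, completes Step 1.

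**Step 2: closing the path.**

Let $v_1\ldots v_{2n}$ be the path from Step 1. Its ends are nonadjacent, as $H$ is not Hamiltonian. Hence
$$I=\{i:v_1v_i\in E(G)\}\qquad\text{and}\qquad J=\{j:v_jv_{2n}\in E(G)\}$$
are subsets of $\{2,\dots,2n-1\}$, each of size at least $2h$. The elements of $I$ are even and those of $J$ are odd.

Choose a median $p\in I$, so that at least half the elements of $I$ are at most $p$ and at least half are at least $p$. Choose a median $q\in J$ in the same way. By parity, $p\ne q$.

If $p<q$, then $\{v_{i-1}:i\in I,\ i\le p\}$ and $\{v_{j+1}:j\in J,\ j\ge q\}$ lie on opposite sides, and each has size at least $h$. Lemma 2 gives an edge $v_{i-1}v_{j+1}$ with $i\in I$, $j\in J$ and $i<j$. Then $H$ contains the Hamilton cycle
$$v_1\ldots v_{i-1}\;\,v_{j+1}\ldots v_{2n}\;\,v_jv_{j-1}\ldots v_i\;\,v_1.$$

If $q<p$, apply Lemma 2 instead to $\{v_{j-1}:j\in J,\ j\le q\}$ and $\{v_{i+1}:i\in I,\ i\ge p\}$. It gives an edge $v_{j-1}v_{i+1}$ with $i\in I$, $j\in J$ and $j<i$. Then $H$ contains the Hamilton cycle
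$$v_1\ldots v_{j-1}\;\,v_{i+1}\ldots v_{2n}\;\,v_jv_{j+1}\ldots v_i\;\,v_1.$$

Both cases contradict the choice of $H$. ∎

## 3. Two complements

### The bound is nearly optimal

**Proposition 4.** *As $t\to\infty$, there are connected balanced bipartite graphs with minimum degree at least $(1/200-o(1))\,t^2/\ln t$ that have neither an induced $S_{t,t}$ nor a Hamilton cycle.*

*Proof.* Put $s=\lfloor t/2\rfloor$, $m=\lfloor s^2/(50\ln s)\rfloor$ and $n=5m$. Take $t$ large enough that $m\ge s$. Form a random bipartite graph on sides $X,Y$ of size $n$ by including each edge independently with probability $s/(2n)$.

Every vertex has expected degree $s/2$. Chernoff's bound says that a binomial variable with mean $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$. So the probability that some degree exceeds $s$ is at most $2ne^{-s/6}=o(1)$. The probability that some two $s$-sets on opposite sides have no edge between them is at most
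$$n^{2s}e^{-s^3/(2n)}\le s^{4s}s^{-5s}=o(1).$$
Hence, for large $t$, there is a bipartite graph $F$ on $X,Y$ with maximum degree at most $s$ in which any two $s$-sets on opposite sides are joined by an edge.

Partition $X=X_0\cup X_1\cup X_2$ and $Y=Y_0\cup Y_1\cup Y_2$, with $|X_1|=|Y_2|=3m$ and the other four parts of size $m$. Put $V_i=X_i\cup Y_i$. Obtain $G$ from $F$ by adding all edges between $X_i$ and $Y_i$ for each $i$, and deleting all edges between $V_1$ and $V_2$.

Then $\delta(G)\ge m=(1/200-o(1))\,t^2/\ln t$. The graph is connected, because $F$ has edges from $X_0$ to both $Y_1$ and $Y_2$. It is not Hamiltonian, because $|N(X_1)|\le|Y_0\cup Y_1|<|X_1|$.

Suppose that $G$ contains an induced $S_{t,t}$. Its centres are adjacent, so for some $i\in\{1,2\}$ neither lies in $V_i$. All edges from a centre to $V_i$ belong to $F$, so each centre has at least $t-s\ge s$ leaves outside $V_i$. Some edge of $F$ joins these two sets of leaves, and that edge was not deleted. This is a contradiction. ∎

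### Density

The density theorem of [5] also follows from Lemma 2.

**Proposition 5** (Pokrovskiy and Yang). *For all $t\ge1$ and $0<\varepsilon<1$ there is a $d$ with the following property. Every connected bipartite graph $G$ with sides $X,Y$ of size $n$, no induced $S_{t,t}$ and $\delta(G)\ge d$ has at least $(1-2\varepsilon)n^2$ edges.*

*Proof.* Put $k=t^2$, $s=\lceil k/\varepsilon\rceil$ and $d=\max\{4k,\ k\binom sk,\ \lceil s/\varepsilon\rceil\}$. Let $L$ be the set of vertices of $X$ with at least $\varepsilon n$ non-neighbours in $Y$.

Suppose that some vertex has a set $M$ of $s$ neighbours in $L$. For $y\in Y$, let $a_y$ be the number of non-neighbours of $y$ in $M$. Then
$$\sum_{y\in Y}\binom{a_y}{k}\ge\sum_{y\in Y}(a_y-k+1)\ge\varepsilon sn-(k-1)n\ge n.$$
So some $k$-set $A\subseteq M$ has no edge to some set $B\subseteq Y$ of size at least $n/\binom sk$. The set $A$ is thick. So is $B$, since it sends at least $d|B|\ge kn$ edges to $X$. This contradicts Lemma 2.

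Every vertex therefore has fewer than $s$ neighbours in $L$. Hence $d|L|\le sn$, which gives $|L|\le\varepsilon n$. At most $|L|n+\varepsilon n^2\le2\varepsilon n^2$ edges between $X$ and $Y$ are missing. ∎
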